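\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Monotonicity, Thresholds, and Metric Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a monotone randomized voting rule with metric distortion below $2.9$ for every number of voters and alternatives. To our knowledge, all earlier guarantees for monotone rules tend to $3$ or more, and the rules that improve on $3$ are built from equilibrium lotteries, which can penalize an alternative for gaining support. Our rule is anonymous and neutral, and its outcome can be sampled in polynomial time. We also show that monotonicity with respect to the menu, that is, regularity, does not allow any improvement on Random Dictatorship.
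\end{abstract}

\maketitle

\section{Introduction}

We study elections in which voters and alternatives are points of an unknown metric space. Each voter ranks the alternatives by distance, and a voting rule turns these rankings into a lottery. The \emph{distortion} of the rule is the worst-case ratio between the expected average distance of the voters to the winner and their average distance to the best alternative \citep{abeps}. The number $3$ is the benchmark of this literature. It is the optimal distortion of deterministic rules \citep{ghs}, and it is the distortion of Random Dictatorship \citep{ap,ffg}. \citet{crww} were the first to improve on it by a constant.

Their improvement has a cost. Under their rule, an alternative can become less likely to win because a voter moves it up her ranking [Example \ref{ex:ml}]. The rule thus fails \emph{monotonicity}, one of the most basic requirements in voting. This paper asks whether that cost can be avoided: is there a monotone rule whose distortion is a constant below $3$?

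There are two reasons to expect a negative answer. First, monotonicity is one of the two conditions that together characterize strategyproofness \citep{gibbard}, and strategyproof rules cannot beat $3$ \citep{ffg}. The second reason is our opening result. If adding an alternative never helps the existing ones, a property known as regularity, then Random Dictatorship is exactly optimal [Theorem \ref{thm:regular}].

The answer is nevertheless positive, and we prove it in two steps. The first step is purely ordinal. Call a lottery $\delta$-resilient if, for every alternative $o$, a random voter likes its outcome at least as much as $o$ with probability at least $\delta$. We construct a monotone rule that is always $0.176$-resilient [Theorem \ref{thm:panel}]. It randomizes uniformly over all sets of five alternatives, which we call panels, whose total support against each outsider reaches a fixed threshold.

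The second step turns any monotone resilient rule into a monotone rule with distortion below $3$ [Theorem \ref{thm:threshold}]. A random voter proposes her favorite alternative. Half of the time the proposal is accepted. Otherwise, the resilient rule is applied to the alternatives that a large supermajority prefers to the proposal. Together, the two steps give distortion below $2.9$ [Corollary \ref{cor:main}]. Finally, we show that the first step cannot be bypassed, since every rule with distortion below $3$ is resilient [Proposition \ref{prop:converse}].

\subsection{Related Literature}

The best guarantees that we know for monotone rules are as follows. With $n$ voters, Random Dictatorship has distortion $3-2/n$ \citep{ap}. With $m$ alternatives, suitable lotteries based on first-place votes have distortion $3-2/m$ \citep{kempe,ghs}. The veto rule of \citet{kk} has distortion $3$. None of these bounds stays away from $3$ in large elections.

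Without monotonicity, \citet{crww} obtain $2.753$ by mixing a maximal lottery \citep{fishburn} with a Random Dictatorship on a pruned set of alternatives. No rule can go below $2.112$ \citep{cr}. We do not improve the unconstrained upper bound, or its later refinements. Our contribution is that the barrier of $3$ can be crossed within the monotone class. We take one idea from \citet{crww}: a dictator's choice should be reconsidered when it loses by a supermajority, and the size of that supermajority should be random.

Our panels are related to Condorcet winning sets \citep{els,clrvw}. They are closest to the approximately dominating sets of \citet{crw}, who sample from a maximal lottery and bound the sampling error along each voter's ranking. Our existence proof follows that plan. However, our monotonicity argument needs panels without repeated members. We therefore cap the weights in the underlying game and replace sampling by pipage rounding \citep{as,ccpv}.

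Finally, regularity is due to \citet{bm}. Its consequences for voting were studied by \citet{pp}, who relate it to random dictatorships. Theorem \ref{thm:regular} is a simple quantitative observation in the same spirit.

\section{Preliminaries}

An election $P$ consists of a finite set of $n$ voters, a finite set $X$ of alternatives, and a strict ranking $\succ_v$ of $X$ for each voter $v$. We write $a\succeq_v b$ if $a\succ_v b$ or $a=b$, and
$$s(a,b)=\frac1n\,\bigl|\{v: a\succeq_v b\}\bigr|.$$
Thus $s(a,a)=1$, and $s(a,b)+s(b,a)=1$ for $a\neq b$. For a non-empty menu $A\subseteq X$, the election $P|_A$ is obtained by restricting all rankings to $A$. A rule $f$ assigns to each election $P$ a lottery $f(\cdot\,;P)$ over its alternatives.

\subsection{The metric model}

A pseudometric $d$ on the voters and alternatives is \emph{consistent} with $P$ if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. The cost of an alternative is $K(a)=\frac1n\sum_v d(v,a)$.

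\begin{definition}[Distortion]
The distortion of $f$ is the infimum of the numbers $D$ such that
$$\sum_{a\in X} f(a;P)K(a)\le D\min_{o\in X}K(o)$$
for all elections $P$ and all consistent pseudometrics.
\end{definition}

\subsection{Two monotonicity properties and the need for a new rule}

An alternative can benefit from the withdrawal of a rival, or from a gain in support. Each case gives a monotonicity property.

\begin{definition}[Regularity]
For all $P$ and all $x\in A\subseteq X$, $f(x;P|_A)\ge f(x;P)$.
\end{definition}

\begin{definition}[Monotonicity]
If $P'$ is obtained from $P$ when one voter swaps $x$ with the alternative immediately above it, then $f(x;P')\ge f(x;P)$.
\end{definition}

By repeating such swaps, monotonicity covers any improvement of $x$ in any number of rankings that leaves the order of the other alternatives intact. Random Dictatorship, which elects the favorite of a uniformly random voter, has both properties. The first property leaves no room for improvement.

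\begin{theorem}\label{thm:regular}
On elections with $n\ge2$ voters, every regular rule has distortion at least $3-2/n$.
\end{theorem}

\begin{proof}
Let $X=\{x_1,\dots,x_n\}$, with indices modulo $n$, and let voter $i$ have the ranking $x_i\succ x_{i+1}\succ\dots\succ x_{i-1}$. Some $x_i$ is elected with probability at least $1/n$. By regularity, the same holds in the election restricted to $\{x_{i-1},x_i\}$. In that election only voter $i$ prefers $x_i$.

On the real line, place $x_{i-1}$ and the other $n-1$ voters at $0$, voter $i$ at $1$, and $x_i$ at $2$. Then $K(x_{i-1})=1/n$ and $K(x_i)=(2n-1)/n$. The distortion is therefore at least $1+(2n-2)/n$.
\end{proof}

From now on we focus on the second property. The next example shows how the existing route below $3$ violates it. A \emph{maximal lottery} is a lottery $p$ with $\sum_a p(a)\,[s(a,b)-s(b,a)]\ge0$ for all $b$. It is well known that maximal lotteries are not monotone.

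\begin{example}\label{ex:ml}
Five voters have the rankings $abc$, $abc$, $bca$, $cab$, $cba$. The unique maximal lottery is uniform. Now let the last voter raise $a$, so that her ranking becomes $cab$. The unique maximal lottery then gives $a,b,c$ the probabilities $\frac15,\frac15,\frac35$, so $a$ falls from $\frac13$ to $\frac15$.

In both elections Random Dictatorship gives $a$ probability $\frac25$, whether or not $b$ is first removed. Mixing with it therefore does not repair the violation. This covers the rule of \citet{crww}, whose pruning step can only remove $b$ in these two elections.
\end{example}

We will retain only the following weak feature of maximal lotteries, which have it with $\delta=1/2$.

\begin{definition}[Resilience]
A rule $g$ is $\delta$-resilient if $\sum_{a\in X} g(a;P)\,s(a,o)\ge\delta$ for all elections $P$ and all $o\in X$.
\end{definition}

\section{The Threshold-Panel Rule}

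In an election with at least six alternatives, a \emph{panel} is a set $W\subseteq X$ with $|W|=5$. A panel is \emph{admissible} if
$$\sum_{a\in W}s(a,o)\ge 0.88\qquad\text{for all } o\in X\setminus W.$$
The \emph{Panel Rule} draws an admissible panel uniformly at random and then elects a uniformly random member of it. If $|X|\le5$, it elects a uniformly random alternative.

Given $\delta\in(0,1)$ and a $\delta$-resilient rule $g$, the \emph{threshold rule} $T_{g,\delta}$ proceeds as follows.
\begin{enumerate}
\item Draw a voter $u$ uniformly at random, and let $t$ be her favorite alternative.
\item With probability $1/2$, elect $t$.
\item Otherwise, draw $\varepsilon$ from $[0,\delta\ln2]$ with density $e^{\varepsilon/\delta}/\delta$, and form the menu
$$A(t,\varepsilon)=\{c\in X\setminus\{t\}: s(t,c)\le\varepsilon\}.$$
If this menu is empty, elect $t$. If not, apply $g$ to $P|_{A(t,\varepsilon)}$.
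\end{enumerate}
The \emph{Threshold-Panel Rule} is $T_{g,\delta}$ with $g$ the Panel Rule and $\delta=0.176$.

\subsection{The existence of a monotone resilient rule}

Our first main result concerns the Panel Rule alone. Most of the work lies in showing that admissible panels exist. We use the following estimate, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:poisson}
If $(N_\tau)_{\tau\ge0}$ is a Poisson process of rate one, then
$$\E\sup_{0\le\tau\le5}(\tau-N_\tau)<1.62.$$
\end{lemma}

\begin{lemma}\label{lem:exist}
Every election with at least six alternatives has an admissible panel.
\end{lemma}

\begin{proof}
We first find a fractional panel and then round it.

\medskip
\noindent Step 1: a fractional panel. Let $Q=\{q\in[0,1]^X:\sum_a q_a=5\}$. The bilinear form
$$B(q',q)=\sum_{o,a}q'_o\,q_a\,[s(o,a)-s(a,o)]$$
is skew-symmetric. By the minimax theorem, there is $q\in Q$ with $B(q',q)\le0$ for all $q'\in Q$. Put $\varphi(o)=\sum_a q_a[s(o,a)-s(a,o)]$, so that $B(q',q)=\sum_o q'_o\varphi(o)$.

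Since $B(q,q)=0$, some $b$ has $q_b>0$ and $\varphi(b)\le0$. Suppose that some $o$ has $q_o<1$ and $\varphi(o)>0$. Moving a little weight from $b$ to $o$ would give a point $q'\in Q$ with $B(q',q)>0$, which is impossible. Hence $q_o<1$ implies
$$0\ge\varphi(o)=\sum_{a\ne o}q_a\,[1-2s(a,o)],$$
that is, $\sum_{a\ne o}q_as(a,o)\ge(5-q_o)/2$. Adding $q_os(o,o)=q_o$ gives
\begin{equation}\label{eq:frac}
\sum_{a\in X}q_a\,s(a,o)\ge\frac52\qquad\text{whenever } q_o<1.
\end{equation}

\medskip
\noindent Step 2: the rounding error. An \emph{upper set} of voter $v$ is either the empty set or a set $U_v(o)=\{a:a\succeq_v o\}$. For $z\in\mathbb R^X$ write $z(U)=\sum_{a\in U}z_a$, and define
$$\Phi_v(z)=\max_{U\text{ upper set of }v}\,[\,q(U)-z(U)\,],\qquad \Phi(z)=\frac1n\sum_v\Phi_v(z).$$
We identify sets with their indicator vectors. The average of $z(U_v(o))$ over the voters is $\sum_a z_as(a,o)$. Hence \eqref{eq:frac} gives, for every $W\subseteq X$,
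\begin{equation}\label{eq:round}
\sum_{a\in W}s(a,o)\ge\frac52-\Phi(W)\qquad\text{whenever } q_o<1.
\end{equation}
It therefore suffices to find a panel $W$ that contains $\{a:q_a=1\}$ and has $\Phi(W)\le1.62$.

\medskip
\noindent Step 3: pipage rounding. We claim that each $\Phi_v$ is supermodular on sets. Let the upper sets $U$ and $U'$ attain the maximum for $Z$ and $Z'$, respectively. Upper sets are nested, so we may assume $U\subseteq U'$. Counting separately on $U$ and on $U'\setminus U$ gives
$$|(Z\cup Z')\cap U|+|(Z\cap Z')\cap U'|\le|Z\cap U|+|Z'\cap U'|.$$
Using $U$ for $Z\cup Z'$ and $U'$ for $Z\cap Z'$, we obtain
$$\Phi_v(Z\cup Z')+\Phi_v(Z\cap Z')\ge\Phi_v(Z)+\Phi_v(Z').$$

For $y\in[0,1]^X$, let $F(y)=\E\,\Phi(Z)$, where $Z$ contains each $a$ independently with probability $y_a$. The function $F$ is multilinear. By supermodularity, its mixed second derivatives are nonnegative. So $F$ is concave along any line on which one coordinate rises and another falls at the same rate.

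Start from $y=q$. If $y$ is not integral, it has at least two fractional coordinates, because its coordinates sum to $5$. Transfer weight between two of them. By concavity, one of the two endpoints of the feasible segment does not increase $F$, and that endpoint has fewer fractional coordinates. Integral coordinates are never changed. The process therefore ends at a panel $W\supseteq\{a:q_a=1\}$ with $\Phi(W)\le F(q)$.

\medskip
\noindent Step 4: a bound on $F(q)$. A convex function $\psi$ satisfies $\psi(j)\ge\psi(0)+j[\psi(1)-\psi(0)]$ for all integers $j\ge0$. Hence its expectation at a Poisson variable is at least its expectation at a Bernoulli variable with the same mean. Since $\Phi_v$ is convex, we can replace the Bernoulli coordinates one at a time by independent Poisson variables with means $q_a$, without lowering $\E\,\Phi_v$.

After this replacement, the sums $z(U)$ over the upper sets of $v$ have the same joint law as the values $N_{q(U)}$ of a Poisson process of rate one. All the times $q(U)$ lie in $[0,5]$. Lemma \ref{lem:poisson} now gives $F(q)<1.62$, as required.
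\end{proof}

\begin{theorem}\label{thm:panel}
The Panel Rule is well defined, monotone, and $0.176$-resilient.
\end{theorem}

\begin{proof}
If $|X|\le5$, the lottery does not depend on the rankings and gives each $o$ probability at least $1/5$, so both properties hold. Let $|X|\ge6$. By Lemma \ref{lem:exist}, the rule is well defined.

An admissible panel satisfies $\sum_{a\in W}s(a,o)\ge0.88$ for every $o\in X$. For $o\notin W$ this is the definition, and for $o\in W$ it follows from $s(o,o)=1$. Dividing by $5$ and averaging over the admissible panels proves resilience.

Now let a voter swap $x$ with the alternative $y$ immediately above it. Then $s(x,y)$ rises, $s(y,x)$ falls, and no other value of $s$ changes. The admissibility of $W$ involves only the numbers $s(a,o)$ with $a\in W$ and $o\notin W$. If $x\in W$, then $s(y,x)$ is not among them, so an admissible $W$ stays admissible. If $x\notin W$, then $s(x,y)$ is not among them, so an inadmissible $W$ stays inadmissible.

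Thus the number of admissible panels with $x$ weakly rises, and the number without $x$ weakly falls. The probability of $x$ is one fifth of the proportion of admissible panels that contain it, so it weakly rises.
\end{proof}

\begin{remark}
Admissibility never compares two members of the same panel. This is why a gain for $x$ cannot disqualify a panel that contains $x$. The only protection against a member $o$ is then the probability of $o$ itself, so panels must be small.
\end{remark}

\subsection{Distortion below three}

Neither Random Dictatorship nor the Panel Rule is enough alone, as two examples show.

\begin{example}
Each voter ranks a personal alternative first and a common alternative $o$ second. She is at distance $1$ from these two and at distance $3$ from the other personal alternatives. Any two voters, and any two alternatives, are at distance $2$. Random Dictatorship never elects $o$, and its cost is $(3-2/n)K(o)$.
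\end{example}

\begin{example}
There are two alternatives at positive distance, and all voters are located at one of them. The Panel Rule elects the other one with probability $1/2$, so its distortion is infinite.
\end{example}

The threshold rule handles the first example because $o$ enters the menu $A(t,\varepsilon)$ once $\varepsilon\ge1/n$. It handles the second because no member of that menu can be much worse than $t$. The next lemma makes the latter point precise.

\begin{lemma}\label{lem:cost}
Let $c,t,o\in X$, and suppose that at most a fraction $\varepsilon<1$ of the voters strictly prefer $t$ to $c$. Then, for every consistent pseudometric,
$$K(c)-K(o)\le[1-s(c,o)]\,d(t,o)+\frac{2\varepsilon}{1-\varepsilon}\,K(o).$$
\end{lemma}

\begin{proof}
Let $h=\max\{d(c,o)-d(t,o),0\}$. The difference $d(v,c)-d(v,o)$ obeys three bounds.
\begin{itemize}
\item If $c\succeq_v o$, it is at most $0$.
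\item If $c\succeq_v t$, it is at most $d(v,t)-d(v,o)\le d(t,o)$.
\item In all cases, it is at most $d(c,o)\le d(t,o)+h$.
\end{itemize}
Together they give
$$d(v,c)-d(v,o)\le d(t,o)\,\mathbf 1[o\succ_v c]+h\,\mathbf 1[t\succ_v c].$$
Averaging over the voters yields $K(c)-K(o)\le[1-s(c,o)]\,d(t,o)+\varepsilon h$.

It remains to bound $h$. If $c\succeq_v t$, then
$$d(c,o)\le d(v,c)+d(v,o)\le d(v,t)+d(v,o)\le d(t,o)+2d(v,o),$$
so $h\le2d(v,o)$. At least a fraction $1-\varepsilon$ of the voters are of this kind. Hence $(1-\varepsilon)h\le2K(o)$.
\end{proof}

We can now state our second main result.

\begin{theorem}\label{thm:threshold}
Let $\delta\in(0,1)$, and let $g$ be monotone and $\delta$-resilient. Then $T_{g,\delta}$ is monotone, and its distortion is at most
$$3-\frac{2(1-\ln2)\,\delta(1-\delta)}{1-\delta\ln2}.$$
\end{theorem}

\begin{proof}
We begin with monotonicity. Let $P'$ be obtained from $P$ by raising $x$ one place in one ranking. We show that the probability of $x$ does not fall conditional on each choice of the voter $u$, who may be the voter whose ranking changes.

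\medskip
\noindent Case 1: $x$ is the favorite of $u$ in both elections. Since $x\notin A(x,\varepsilon)$, the conditional probability of $x$ is $\frac12+\frac12\Pr[A(x,\varepsilon)=\emptyset]$. Each $s(x,c)$ weakly rises, so each menu $A(x,\varepsilon)$ weakly shrinks. The probability of $x$ therefore does not fall.

\medskip
\noindent Case 2: $x$ is the favorite of $u$ in $P'$ but not in $P$. The conditional probability of $x$ is at most $1/2$ in $P$ and at least $1/2$ in $P'$.

\medskip
\noindent Case 3: $x$ is the favorite of $u$ in neither election. Then $u$ has the same favorite $t$ in both. The number $s(t,x)$ weakly falls, and $s(t,c)$ is unchanged for $c\ne x$. Fix $\varepsilon$. If $x\notin A(t,\varepsilon)$ in $P$, then $x$ has probability zero there. Otherwise the menu is the same in both elections. The two restricted elections then either coincide or differ by raising $x$ one place in one ranking, and the monotonicity of $g$ applies.

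\medskip
We turn to distortion. Fix a consistent pseudometric and an alternative $o$ of minimum cost. Write $L=\ln2$. Let $\mu$ be the measure on $[0,\delta L]$ with density $e^{\varepsilon/\delta}/(2\delta)$. It has total mass $1/2$, and it gives the probability of reaching step (3) with a threshold in a given set. Direct integration yields
\begin{equation}\label{eq:moments}
\mu[0,z]=\frac{e^{z/\delta}-1}{2},\qquad
\int\varepsilon\,d\mu=\delta\Bigl(L-\frac12\Bigr),\qquad
\int\varepsilon^2\,d\mu=\delta^2(1-L)^2,
\end{equation}
where $0\le z\le\delta L$.

Condition on the voter $u$, with favorite $t$, and let $c$ be the random winner. We claim that
\begin{equation}\label{eq:share}
\E[s(c,o)\mid u]\ge\delta/2\qquad\text{if } t\ne o.
\end{equation}
Put $\sigma=s(t,o)$. There are three possibilities.
\begin{itemize}
\item If the rule stops at step (2), then $s(c,o)=\sigma$.
\item If it draws $\varepsilon\ge\sigma$, then $o\in A(t,\varepsilon)$. By resilience, $s(c,o)$ has conditional expectation at least $\delta$.
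\item If it draws $\varepsilon<\sigma$, then at most a fraction $\varepsilon$ of the voters strictly prefer $t$ to $c$. Every other voter with $t\succ_v o$ has $c\succ_v o$, so $s(c,o)\ge\sigma-\varepsilon$.
\end{itemize}
For $\sigma\le\delta L$, the expectation in \eqref{eq:share} is thus at least
$$\frac\sigma2+\delta\,\mu[\sigma,\delta L]+\int_0^\sigma\mu[0,z]\,dz
=\frac\sigma2+\delta\Bigl(1-\frac{e^{\sigma/\delta}}2\Bigr)+\frac{\delta(e^{\sigma/\delta}-1)-\sigma}{2}=\frac\delta2.$$
For $\sigma>\delta L$, it is at least
$$\frac\sigma2+\int(\sigma-\varepsilon)\,d\mu=\sigma-\delta\Bigl(L-\frac12\Bigr)>\frac\delta2.$$
This proves \eqref{eq:share}.

Now apply Lemma \ref{lem:cost}, with $\varepsilon=0$ when the rule stops at step (2). With $M=\int\frac{\varepsilon}{1-\varepsilon}\,d\mu$, we obtain
$$\E[K(c)\mid u]-K(o)\le\Bigl(1-\frac\delta2\Bigr)d(t,o)+2M\,K(o).$$
This also holds when $t=o$, because then $d(t,o)=0$. Since $t$ is the favorite of $u$, we have $d(t,o)\le d(u,t)+d(u,o)\le2d(u,o)$. Averaging over $u$ gives
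$$\E\,K(c)\le(3-\delta+2M)\,K(o).$$
Finally, $\frac{\varepsilon}{1-\varepsilon}\le\varepsilon+\frac{\varepsilon^2}{1-\delta L}$ on $[0,\delta L]$. By \eqref{eq:moments},
$$3-\delta+2M\le3-2\delta(1-L)+\frac{2\delta^2(1-L)^2}{1-\delta L}=3-\frac{2(1-L)\,\delta(1-\delta)}{1-\delta L}.$$
This is the stated bound.
\end{proof}

Combining the two theorems answers our question.

\begin{corollary}\label{cor:main}
The Threshold-Panel Rule is monotone, anonymous, and neutral, and its distortion is less than $2.9$.
\end{corollary}

\begin{proof}
The definition of the rule treats all voters alike and all alternatives alike. Theorems \ref{thm:panel} and \ref{thm:threshold} give monotonicity. For $\delta=0.176$,
$$\frac{2(1-\ln2)\,\delta(1-\delta)}{1-\delta\ln2}>\frac{0.613\times0.145}{0.879}>0.101,$$
so the distortion is less than $2.899$.
\end{proof}

To sample the outcome, it suffices to compute the numbers $s(a,b)$ and test $O(|X|^5)$ panels. The game in Lemma \ref{lem:exist} serves only to show that some panel passes the test, and the rule never solves it.

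\section{Application: the equivalence between resilience and low distortion}

Resilience entered our construction as a tool, but it is also necessary. The proof uses a standard family of metrics with small integer distances; see \citet{cr}.

\begin{proposition}\label{prop:converse}
Every rule with distortion at most $3-\gamma$ is $\gamma/2$-resilient.
\end{proposition}

\begin{proof}
Fix an election $P$ and an alternative $o$. Let $d(v,a)=1$ if $a\succeq_v o$, and $d(v,a)=3$ otherwise. Put any two voters, and any two alternatives, at distance $2$. Among three distinct points, two are of the same kind. Every triangle therefore has sides $(2,2,2)$, $(2,1,1)$, $(2,1,3)$ or $(2,3,3)$. So $d$ is a metric, and it is consistent with $P$.

We have $K(a)=3-2s(a,o)$ and $K(o)=1$. For a rule $f$ with distortion at most $3-\gamma$, this gives
$$3-2\sum_a f(a;P)\,s(a,o)\le3-\gamma,$$
which is the required inequality.
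\end{proof}

Let $D^*$ be the infimum of the distortions of monotone rules. Let $\delta^*$ be the supremum of the numbers $\delta$ for which a monotone $\delta$-resilient rule exists. Two voters with opposite rankings of $m$ alternatives show that $\delta^*\le\frac12+\frac1{2m}$ for every $m$. Together with Theorem \ref{thm:panel}, this gives $0.176\le\delta^*\le1/2$. On $(0,1/2]$, the ratio $2(1-\ln2)(1-\delta)/(1-\delta\ln2)$ is decreasing and exceeds $0.46$. Theorem \ref{thm:threshold} and Proposition \ref{prop:converse} therefore give the following.

\begin{corollary}\label{cor:equiv}
$0.46\,\delta^*\le3-D^*\le2\,\delta^*$.
\end{corollary}

Up to a constant factor, the margin by which monotone rules can beat $3$ is thus determined by a question about pairwise comparisons, with no reference to distances.

\section{Concluding remarks on monotonicity, regularity, and distortion}

Random Dictatorship is strategyproof, regular, and monotone. Either of the first two properties keeps the distortion at $3$ in large elections. We have shown that the third does not.

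We have not determined the optimal constant. Our result and the lower bound of \citet{cr} place $D^*$ between $2.112$ and $2.9$, and we do not know whether it exceeds the optimum over all rules. The Threshold-Panel Rule may also give positive probability to a Pareto-dominated alternative. We leave open whether a monotone rule can beat $3$ without ever doing so.

\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:poisson}}

We use Kac's identity \citep{kac,spitzer}. If $S_1,S_2,\dots$ are the partial sums of independent, identically distributed, integrable random variables, then
$$\E\max\{0,S_1,\dots,S_\ell\}=\sum_{j=1}^{\ell}\frac{\E\,S_j^+}{j}.$$
Let $Y_\tau=\tau-N_\tau$. Since $j\Pr[N_\tau=j]=\tau\Pr[N_\tau=j-1]$, the following sum telescopes:
$$\E\,Y_\tau^+=\sum_{j=0}^{\lfloor\tau\rfloor}(\tau-j)\Pr[N_\tau=j]=\tau\Pr[N_\tau=\lfloor\tau\rfloor].$$

Put $\eta=5/\ell$. For $\tau\in[j\eta,(j+1)\eta]$ we have $Y_\tau\le Y_{j\eta}+\eta$. Kac's identity, applied to $S_j=Y_{j\eta}$, gives
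$$\E\sup_{0\le\tau\le5}Y_\tau\le\eta+\eta\sum_{j=1}^{\ell}\Pr[N_{j\eta}=\lfloor j\eta\rfloor].$$
As $\ell\to\infty$, the right side tends to $\int_0^5\Pr[N_\tau=\lfloor\tau\rfloor]\,d\tau$. The derivative of $\Pr[N_\tau\le j]$ with respect to $\tau$ is $-\Pr[N_\tau=j]$. Hence this integral equals
\begin{align*}
\sum_{j=0}^{4}\bigl(\Pr[N_j\le j]-\Pr[N_{j+1}\le j]\bigr)
&=1+\sum_{j=1}^{4}\Pr[N_j=j]-\Pr[N_5\le4]\\
&=1+e^{-1}+2e^{-2}+\tfrac92e^{-3}+\tfrac{32}3e^{-4}-\tfrac{523}8e^{-5}\\
&<1+0.3679+0.2707+0.2241+0.1954-0.4404\\
&=1.6177.
\end{align*}
This proves the lemma.

\end{document}
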